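\documentclass[10pt,centertags]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Mh}{\widehat M}
\newcommand{\bs}{\backslash}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}
\title[Riemannian foliations of dimension three]{Riemannian Foliations of Dimension Three with Prescribed Structural Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

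\begin{abstract}
Every real reductive Lie algebra is shown to be the structural algebra of a Riemannian foliation with dense three-dimensional leaves on a closed manifold. More generally, if a finitely generated group of rational matrices acts on a manifold and its integral points act properly and cocompactly, then the action is the holonomy of a foliation of dimension three. The proof embeds coverings between deep congruence subgroups in the trivial bundle with fibre $\R^3$, whatever the dimension of the base. For the algebras $\mathfrak{so}(n,1)$ the leaves can be taken to be surfaces, which is best possible.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The standard examples of Riemannian foliations with dense leaves come from a construction that we recall first (see [Gh]). Let $G$ and $H$ be connected Lie groups, $K$ a compact subgroup of $H$, and $\Gamma$ a torsion-free cocompact lattice in $G\times H$ whose projection to $G$ is dense. The fibres of $G\times H/K\to G$ descend to a foliation of the closed manifold $\Gamma\bs(G\times H/K)$. Its leaves are dense, and it is a Lie foliation: its transverse coordinates take values in $G$ and change by left translations.

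By Molino's theory [Mo], Lie foliations with dense leaves are the building blocks of all Riemannian foliations on closed manifolds. After passing to the transverse frame bundle, each leaf closure carries such a foliation, with leaves of the original dimension. The Lie algebra $\fg$ of its transverse group is called the structural algebra.

Three kinds of result relate the leaves to the transverse structure.

1) The mean curvature $\kappa$ of the leaves can be normalized. Dom\'{\i}nguez [Dom] found a bundle-like metric for which $\kappa$ is basic, and Mason [Mas], using stochastic flows, made it basic-harmonic. Whether $\kappa$ can be made to vanish depends only on the holonomy pseudogroup [H1].

2) Small leaves restrict $\fg$. Carri\`ere proved that $\fg$ is abelian if the leaves have dimension one [Ca1], and nilpotent if they have polynomial growth [Ca2].

3) By a theorem of Borel [Bo1], the construction above yields every semisimple $\fg$. Compact algebras occur already in suspensions over surfaces, but noncompact ones come with large leaves. If $G$ is simple and noncompact and $H$ is semisimple, the arithmeticity theorem [Mar] forces $H$ to have a noncompact factor of the same Dynkin type as $G$. The leaves then have dimension at least $2n-2$ for $\mathfrak{sl}(n,\R)$ with $n\geq5$, and at least $112$ for type $E_8$. Zimmer [Z] and Meigniez and Nozawa [MN] showed that there are essentially no other examples when the leaves are locally symmetric of noncompact type without hyperbolic plane factors.

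Facts 2) and 3) suggest that a large noncompact simple structural algebra needs leaves of large dimension. We show that it does not. \emph{Every reductive Lie algebra is the structural algebra of a Lie foliation with dense leaves of dimension three on a closed manifold} (Corollary 6.3). The same holds for many other algebras, including solvable ones of exponential growth (Theorem 6.2). \emph{For $\mathfrak{so}(n,1)$ the leaves can be taken to be surfaces, for every $n\geq 2$} (Corollary 7.4), and this is optimal by fact 2). In all cases there is a bundle-like metric with $\kappa=0$, so minimality of the leaves imposes no bound either. We do not decide whether three can be lowered to two for the remaining simple algebras.

These statements are consequences of Theorem 5.2, which solves Haefliger's realization problem [H2] with three-dimensional leaves for a large class of pseudogroups, Riemannian or not. The class includes those generated by cocompact $S$-arithmetic groups acting on their real Lie groups.

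The argument runs as follows. Suppose that a group $\Gamma$ acts on a manifold $X$ and commensurates a subgroup $\Lambda$ for which $B=\Lambda\bs X$ is a closed manifold. We start from the foliation of $B\times S^d$ by spheres. Each generator of $\Gamma$ determines a manifold that covers $B$ in two ways. If both coverings embed in $B\times\R^d$, then joining the spheres by tubes along them adds that generator to the holonomy; this is Lemma 3.1. General position gives such embeddings for $d>\dim X$, and the whole difficulty is to make $d$ independent of $X$.

Proposition 4.3 shows that a cyclic covering of prime degree $p$ embeds with $d=3$ as soon as its character lifts to $\Z/p^k$ for $k$ large enough. The reasons are that configuration spaces of $\R^3$ are simply connected and that the $p$-adic integers have cohomological dimension one. Lemma 5.1 decomposes the coverings between deep congruence subgroups into steps of this kind, and Lemma 2.1 combines the steps without raising $d$. Section 6 supplies dense finitely generated groups to which all this applies. In Section 7, free quotients replace the cyclic ones and give $d=2$. Section 8 treats $SL(n,\R)$ explicitly and shows why the construction cannot give surfaces there.

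The closest earlier work is that of Hector, Matsumoto and Meigniez [HMM], who constructed a Lie $\widetilde{SL}(2,\R)$-foliation of a closed $5$-manifold whose leaves are spheres minus a Cantor set. The surgery of Section 3 should be regarded as an elaboration of their example and of Hirsch's [Hi]. The relation between embedded coverings and configuration spaces is classical [Han]. That equivariant maps for cyclic $p$-groups can lower the dimension of spheres is known from work of Stolz, Bartsch and Meyer [St], [Ba], [Me] (see also [Cr]). Lemma 4.2 is a soft form of this phenomenon, and we claim no priority for it. The towers in Section 7 were suggested by those of Agol [Ag].

\section{EMBEDDED COVERINGS}

Throughout, $X$ is a connected smooth manifold without boundary, of dimension $q\geq1$, and discrete groups act on it smoothly from the left. We call a group $\Lambda$ \textbf{uniform} if it acts freely and properly with compact quotient. Its subgroups of finite index are then uniform too, and a triangulation of $\Lambda\bs X$ makes $X$ a free $\Lambda$-complex of dimension $q$.

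\begin{dfn}
Let $\Lambda$ be uniform and let $\Lambda'\subset\Lambda$ have finite index. We write $\Lambda'\leq_d\Lambda$ if there is a continuous map $f:X\to\R^d$ such that, for all $x\in X$ and $\lambda\in\Lambda$,
\begin{equation}
f(\lambda x)=f(x)\iff\lambda\in\Lambda'. \tag{1}
\end{equation}
\end{dfn}

Equivalently, $\Lambda'x\mapsto(\Lambda x,f(x))$ embeds the covering space $\Lambda'\bs X$ in $(\Lambda\bs X)\times\R^d$. Since $\Lambda'\bs X$ is compact and the index is finite, $f$ is bounded and there is a number $\delta>0$ with
\begin{equation}
|f(\lambda x)-f(x)|\geq\delta\qquad(x\in X,\ \lambda\in\Lambda\setminus\Lambda'). \tag{2}
\end{equation}
We call $\delta$ a \textbf{gap} for $f$. Any $\Lambda'$-invariant map uniformly close to $f$ again satisfies (1), so $f$ may be taken smooth.

\begin{lem}
If $\Lambda''\leq_d\Lambda'$ and $\Lambda'\leq_d\Lambda$, then $\Lambda''\leq_d\Lambda$.
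\end{lem}

\begin{proof}
Let $f$ satisfy (1) for $\Lambda'\subset\Lambda$, with gap $\delta$, and let $h$ satisfy (1) for $\Lambda''\subset\Lambda'$. Choose $\varepsilon>0$ with $2\varepsilon\sup|h|<\delta$ and put $u=f+\varepsilon h$. If $\lambda\notin\Lambda'$, then $u(\lambda x)\neq u(x)$ by (2). If $\lambda\in\Lambda'$, then $u(\lambda x)-u(x)=\varepsilon(h(\lambda x)-h(x))$, which vanishes exactly when $\lambda\in\Lambda''$.
\end{proof}

For a finite set $I$, let $\Conf(I,\R^d)$ be the space of injective maps $y:I\to\R^d$. It is the complement in $(\R^d)^I$ of finitely many linear subspaces of codimension $d$, and so it is $(d-2)$-connected. In particular it is path connected for $d=2$ and simply connected for $d=3$. When $I=\Lambda'\bs\Lambda$, the group $\Lambda$ acts on it by $(\lambda y)(i)=y(i\lambda)$.

\begin{lem}
We have $\Lambda'\leq_d\Lambda$ if and only if there is a continuous $\Lambda$-equivariant map $\Phi:X\to\Conf(\Lambda'\bs\Lambda,\R^d)$.
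\end{lem}

\begin{proof}
The formula $\Phi(x)(\Lambda'\lambda)=f(\lambda x)$ is a bijection between such maps $\Phi$ and continuous maps $f$ satisfying (1).
\end{proof}

\section{CONSTRUCTION OF THE FOLIATION}

\begin{dfn}
Let a group $\Gamma$ act on $X$. A \textbf{realization of dimension} $d$ of this action consists of a manifold $\Mh$ of dimension $q+d$, a free, proper and cocompact action of $\Gamma$ on $\Mh$, and an equivariant surjective submersion $D:\Mh\to X$ with connected fibres. We also require the fibres to carry a continuous $\Gamma$-invariant orientation.
\end{dfn}

The fibres of $D$ then descend to an oriented $d$-dimensional foliation $\F$ of the closed connected manifold $M=\Gamma\bs\Mh$. Because the fibres are connected, the holonomy pseudogroup of $\F$ is equivalent to the pseudogroup generated by $\Gamma$ on $X$. The leaves correspond to the orbits of $\Gamma$, and a leaf is dense exactly when its orbit is dense.

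If $\Gamma$ preserves a Riemannian metric on $X$, then $\F$ is Riemannian. If $X$ is a Lie group on which $\Gamma$ acts through a dense group of left translations, then $\F$ is a Lie foliation with dense leaves, and its structural algebra is the Lie algebra of $X$.

\begin{lem}
Let $\Gamma$ act on $X$ and be generated by $g_1,\dots,g_r$. Let $\Lambda\subset\Gamma$ be uniform and let $d\geq2$. Suppose that there are subgroups $\Lambda_1,\dots,\Lambda_r$ such that
\begin{equation}
\Lambda_i\leq_d\Lambda\qquad\text{and}\qquad g_i^{-1}\Lambda_ig_i\leq_d\Lambda. \tag{3}
\end{equation}
Then the action of $\Gamma$ has a realization of dimension $d$.
\end{lem}

\begin{proof}
We proceed in three steps.

1. Let $\Theta$ be the oriented graph with vertex set $\mathcal V=\Gamma/\Lambda$ whose edge set is the disjoint union of the sets $\Gamma/\Lambda_i$. The edge $e=\gamma\Lambda_i$ runs from $o(e)=\gamma\Lambda$ to $t(e)=\gamma g_i\Lambda$. These vertices are well defined because both groups in (3) lie in $\Lambda$. Loops and multiple edges are allowed. The group $\Gamma$ acts on $\Theta$, preserving the orientation of the edges. The graph is locally finite because the indices in (3) are finite, and connected because the $g_i$ generate $\Gamma$.

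Choose smooth maps $f_i$ and $h_i$ satisfying (1) for the first and second inclusion in (3), respectively. These $2r$ maps are bounded, so after adding constants we may suppose that their images are at mutual distance at least $1$. Let $\delta\leq1$ be a common gap and put $\varepsilon=\delta/3$. For $e=\gamma\Lambda_i$ define
\[
a_e(x)=f_i(\gamma^{-1}x),\qquad b_e(x)=h_i(g_i^{-1}\gamma^{-1}x).
\]
By the invariance of $f_i$ and $h_i$, these maps depend only on $e$. They satisfy
\begin{equation}
a_{\gamma e}(\gamma x)=a_e(x),\qquad b_{\gamma e}(\gamma x)=b_e(x)\qquad(\gamma\in\Gamma). \tag{4}
\end{equation}

Fix a vertex $v=\gamma\Lambda$ and a point $x$. The edges in $\Gamma/\Lambda_i$ that start at $v$ are the cosets $\gamma\lambda\Lambda_i$ with $\lambda\in\Lambda/\Lambda_i$, and for these $a_e(x)=f_i(\lambda^{-1}\gamma^{-1}x)$. Those that end at $v$ are the cosets $\gamma\lambda g_i^{-1}\Lambda_i$ with $\lambda\in\Lambda/g_i^{-1}\Lambda_ig_i$, and for these $b_e(x)=h_i(\lambda^{-1}\gamma^{-1}x)$. By (2), the finitely many points
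\[
a_e(x)\quad(o(e)=v),\qquad b_e(x)\quad(t(e)=v)
\]
are at mutual distance at least $\delta$. The closed balls of radius $\varepsilon$ about them are therefore disjoint.

2. Write $S^d=\R^d\cup\{\infty\}$ and put
\[
W=\mathcal V\times X\times S^d,\qquad\gamma(v,x,u)=(\gamma v,\gamma x,u).
\]
This action is free and proper, with quotient $(\Lambda\bs X)\times S^d$. Fix a reflection $\rho$ of $\R^d$. The map
\[
\iota(w)=(\varepsilon-|w|)\,\rho(w)/|w|
\]
is an orientation-preserving diffeomorphism of the punctured ball $0<|w|<\varepsilon$ that exchanges its two ends. Remove from $W$ all the points $(o(e),x,a_e(x))$ and $(t(e),x,b_e(x))$, and make the identifications
\begin{equation}
(o(e),x,a_e(x)+w)\sim(t(e),x,b_e(x)+\iota(w)),\qquad0<|w|<\varepsilon. \tag{5}
\end{equation}
By step 1, this is the usual connected sum construction performed smoothly in the parameter $x$. The result is a smooth Hausdorff manifold $\Mh$, and the coordinate $x$ defines a submersion $D:\Mh\to X$.

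Each fibre of $D$ is the oriented connected sum of copies of $S^d$, with one sphere for each vertex of $\Theta$ and one tube for each edge. It is connected because $\Theta$ is connected and $d\geq2$. By (4), the action of $\Gamma$ respects (5). It thus descends to $\Mh$, preserves the orientation of the fibres, and makes $D$ equivariant.

3. Let $W_0\subset W$ be the complement of the open balls of radius $\varepsilon/2$ about all the points removed in step 2. This is a closed invariant set, so $\Gamma$ acts on it freely, properly and cocompactly. The natural map $W_0\to\Mh$ is an equivariant proper surjection that glues the boundary components in pairs. Hence $\Gamma$ acts properly and cocompactly on $\Mh$.

A point of $\Mh$ has one or two preimages in $W_0$. If it has two, exactly one of them lies at the initial end of a tube. Since $\Gamma$ preserves the orientation of the edges, an element fixing the point fixes a preimage, and so is trivial.
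\end{proof}

The mean curvature of these foliations can be made to vanish.

\begin{lem}
Suppose that $\Gamma$ contains a uniform subgroup, and let $(M,\F)$ come from a realization of its action. Then the leaves of $\F$ are minimal for some metric on $M$. If $\Gamma$ preserves a metric $g_X$ on $X$, this metric may be taken bundle-like with transverse part $g_X$.
\end{lem}

\begin{proof}
We use Haefliger's criterion [H1, \S4]. The leaves are minimal for some metric provided that there is a smooth compactly supported function $u\geq0$ on $X$, positive somewhere on each orbit, such that $du$ is a finite sum of forms $\alpha-\gamma^*\alpha$ with $\gamma\in\Gamma$ and $\alpha$ compactly supported.

Let $\Lambda$ be uniform, and choose a smooth compactly supported $u\geq0$ with $\sum_{\lambda\in\Lambda}u\circ\lambda=1$. Modulo forms of the stated kind,
\[
du=\sum_\lambda(u\circ\lambda)\,du\equiv\sum_\lambda u\,d(u\circ\lambda^{-1})=u\,d1=0,
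\]
and only finitely many terms are nonzero. This proves the first assertion.

Minimality depends only on the metric along the leaves and on the orthogonal complement of $T\F$. We may therefore replace the metric on that complement by $D^*g_X$, which proves the second assertion.
\end{proof}

\section{CYCLIC COVERINGS}

We write $C_m=\Z/m$ and regard $C_m$ as a quotient of $C_{m^2}$ by reduction.

\begin{lem}
For every $C_m$-module $A$ and every $i\geq3$, the inflation map $H^i(C_m;A)\to H^i(C_{m^2};A)$ is zero.
\end{lem}

\begin{proof}
Let $t$ denote the standard generator of either group, and put $N=1+t+\dots+t^{m-1}$. The projection $\pi:\Z[C_{m^2}]\to\Z[C_m]$ takes the norm element of $C_{m^2}$ to $mN$. It follows that the maps $m^{\lfloor i/2\rfloor}\pi$ in degree $i$ form a chain map between the periodic resolutions of $\Z$ over the two groups. The cochain complexes for $C_m$ and $C_{m^2}$ are
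\[
A\xrightarrow{t-1}A\xrightarrow{\ N\ }A\xrightarrow{t-1}\cdots
\qquad\text{and}\qquad
A\xrightarrow{t-1}A\xrightarrow{mN}A\xrightarrow{t-1}\cdots,
\]
and inflation is induced by multiplication by $m^{\lfloor i/2\rfloor}$ in degree $i$.

Let $a$ be a cocycle of the first complex. If $i=2j+1$ with $j\geq1$, then $Na=0$. Hence $ma=(m-N)a$ lies in $(t-1)A$, and so does $m^ja$. If $i=2j$ with $j\geq2$, then $ta=a$. Hence $Na=ma$, and $m^ja=mN(m^{j-2}a)$. In both cases $m^ja$ is a coboundary in the second complex.
\end{proof}

Inflation need not vanish in degree two. This is why the next lemma requires a simply connected target.

\begin{lem}
Let $Y$ be a simply connected space with an action of $C_p$, and put $k=2^q$. Let $\Lambda$ be uniform on $X$, and let it act on $Y$ through a homomorphism $\chi:\Lambda\to C_{p^k}$ followed by reduction modulo $p$. Then there is a continuous $\Lambda$-equivariant map $X\to Y$.
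\end{lem}

\begin{proof}
Put $m_j=p^{2^j}$, so that $m_{j+1}=m_j^2$. Let $E_j$ be a contractible free $C_{m_j}$-complex. We claim that for each $j$ there is a $C_{m_j}$-equivariant map from the $j$-skeleton of $E_j$ to $Y$. For $j\leq2$ such a map can be constructed cell by cell, because $Y$ is simply connected.

Suppose that $\varphi$ is such a map for some $j\geq2$. Since $Y$ is simply connected, $A=\pi_j(Y)$ is a $C_p$-module, independent of base points. Equivariant obstruction theory [tD, Chap.\ II, \S3] assigns to $\varphi$ a class
\[
\mathfrak o(\varphi)\in H^{j+1}(C_{m_j};A).
\]
This class vanishes exactly when the restriction of $\varphi$ to the $(j-1)$-skeleton extends equivariantly over the $(j+1)$-skeleton.

Choose a cellular map $h:E_{j+1}\to E_j$ that is equivariant with respect to reduction. By naturality, $\mathfrak o(\varphi\circ h)$ is the inflation of $\mathfrak o(\varphi)$. Since $j+1\geq3$, it is zero by Lemma 4.1. We obtain an equivariant map on the $(j+1)$-skeleton of $E_{j+1}$, and the claim follows by induction.

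Finally, $X$ is a free $\Lambda$-complex and $E_q$ is contractible, so there is a cellular $\chi$-equivariant map $X\to E_q$. Its image lies in the $q$-skeleton, and we compose it with the map just constructed.
\end{proof}

\begin{prop}
Let $\Lambda$ be uniform, $p$ a prime, $k=2^q$, and $\chi:\Lambda\to\Z/p^k$ a homomorphism. If $\Lambda'$ is the kernel of the reduction of $\chi$ modulo $p$, then $\Lambda'\leq_3\Lambda$.
\end{prop}

\begin{proof}
If $\Lambda'=\Lambda$, take $f$ constant. Otherwise $\Lambda'\bs\Lambda=C_p$, and $\Lambda$ acts on the simply connected space $Y=\Conf(C_p,\R^3)$ through the reduction of $\chi$. Apply Lemmas 4.2 and 2.2.
\end{proof}

\section{CONGRUENCE SUBGROUPS}

In this section $\Gamma$ is a subgroup of $GL(n,\Q)$ acting on $X$. The action need have nothing to do with the linear structure. We assume only that
\[
\Delta=\Gamma\cap GL(n,\Z)
\]
acts properly with compact quotient. Let $\fM$ be the ring of integral $n\times n$ matrices. For an additive subgroup $\fa\subset\fM$, put
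\[
\Delta(\fa)=\{\gamma\in\Delta:\gamma-1\in\fa\}.
\]
For an integer $m\geq3$, the set $\Delta(m\fM)$ is a normal subgroup of finite index in $\Delta$, and it is torsion-free by Minkowski's lemma. Hence it is uniform.

\begin{lem}
Let $s\geq3$ be an integer, $k=2^q$, $m=s^{k+2}$, and $\Lambda=\Delta(m\fM)$. If $g\in\Gamma$ and both $sg$ and $sg^{-1}$ lie in $\fM$, then
\[
\Lambda\cap g\Lambda g^{-1}\leq_3\Lambda.
\]
\end{lem}

\begin{proof}
Call an additive group $\fa$ admissible if $s^2m\fM\subset\fa\subset m\fM$. Products of elements of such a group are highly divisible in it:
\begin{equation}
\fa\cdot\fa\subset m^2\fM=s^k(s^2m\fM)\subset s^k\fa. \tag{6}
\end{equation}
In particular, $\Delta(\fa)$ is closed under multiplication. It also contains the normal subgroup $\Delta(s^2m\fM)$, which has finite index in $\Delta$. Therefore $\Delta(\fa)$ is a subgroup of finite index in $\Lambda$.

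Let $\fb\subset\fa$ be admissible groups such that $[\fa:\fb]=p$ is prime. Then $p$ divides $s$. Since $\fa$ is free abelian, there is a homomorphism $\phi:\fa\to\Z$ with $\fb=\phi^{-1}(p\Z)$. Define
\[
\chi:\Delta(\fa)\to\Z/p^k,\qquad\chi(\gamma)=\phi(\gamma-1)\bmod p^k.
\]
We have $\gamma\gamma'-1=(\gamma-1)+(\gamma'-1)+(\gamma-1)(\gamma'-1)$. By (6), $\phi$ takes the last term into $s^k\Z\subset p^k\Z$. Thus $\chi$ is a homomorphism. The kernel of its reduction modulo $p$ is $\Delta(\fb)$, so $\Delta(\fb)\leq_3\Delta(\fa)$ by Proposition 4.3.

Any admissible $\fa$ is joined to $m\fM$ by a chain of inclusions of prime index between admissible groups. Lemma 2.1 now gives
\begin{equation}
\Delta(\fa)\leq_3\Lambda\qquad\text{for every admissible }\fa. \tag{7}
\end{equation}

We apply this to $\fa=m\fM\cap m\,g\fM g^{-1}$, which is admissible because $s^2g^{-1}\fM g\subset\fM$. Clearly $\Lambda\cap g\Lambda g^{-1}\subset\Delta(\fa)$. Conversely, let $\gamma\in\Delta(\fa)$. Then $\gamma\in\Lambda$, and $g^{-1}\gamma g$ is an element of $\Gamma$ that lies in $1+m\fM$ and has determinant $\pm1$. Hence $g^{-1}\gamma g\in\Lambda$. Thus $\Delta(\fa)=\Lambda\cap g\Lambda g^{-1}$, and (7) proves the lemma.
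\end{proof}

\begin{thm}
Let $\Gamma\subset GL(n,\Q)$ be a finitely generated group acting smoothly on a connected manifold $X$. If $\Gamma\cap GL(n,\Z)$ acts properly with compact quotient, then the action of $\Gamma$ has a realization of dimension three. In particular, the pseudogroup generated by $\Gamma$ is equivalent to the holonomy pseudogroup of a three-dimensional foliation on a closed manifold.
\end{thm}

\begin{proof}
Let $g_1,\dots,g_r$ generate $\Gamma$, and choose $s\geq3$ such that all the matrices $sg_i^{\pm1}$ are integral. Take $\Lambda$ as in Lemma 5.1 and put $\Lambda_i=\Lambda\cap g_i\Lambda g_i^{-1}$. Then $g_i^{-1}\Lambda_ig_i=\Lambda\cap g_i^{-1}\Lambda g_i$. Lemma 5.1, applied to $g_i$ and to $g_i^{-1}$, gives (3) with $d=3$. The theorem follows from Lemma 3.1.
\end{proof}

{\it Remark} 1. The relation $\leq_3$ implies $\leq_d$ for every $d\geq3$. Hence Theorem 5.2, and the results of the next section, hold with leaves of any dimension $d\geq3$.

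\section{THE STRUCTURAL ALGEBRA}

Let $\bG\subset GL_n$ be a connected linear algebraic group defined over $\Q$. We write $G$ for the identity component of the Lie group $\bG(\R)$, and $\bG(\Z)=\bG(\Q)\cap GL(n,\Z)$. We consider the following two conditions.

\smallskip
(i) The quotient $\bG(\R)/\bG(\Z)$ is compact.

(ii) There is no nontrivial algebraic homomorphism from $\bG$ to the additive group.
\smallskip

\noindent Condition (ii) holds for every reductive group and every perfect group. Both conditions are preserved by direct products.

\begin{lem}
If {\rm(ii)} holds, then $G\cap\bG(\Q)$ contains a finitely generated subgroup that is dense in $G$.
\end{lem}

\begin{proof}
Suppose first that $\bG$ is a torus. It is then a quotient, over $\Q$, of a product of tori $R_{L/\Q}\mathbf G_m$ with $L$ a number field. The quotient map takes real points onto an open subgroup of $\bG(\R)$. For every number field $L$, the group $L^\times$ contains a finitely generated subgroup that is dense in $(L\otimes\R)^\times$ [R]. We take the image of a product of such subgroups and intersect it with $G$, which has finite index in $\bG(\R)$.

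In general, $\bG$ contains a maximal torus $\bT$ defined over $\Q$, and $\bG(\Q)$ is Zariski dense in $\bG$ [Bo2, \S18]. Let $\mathfrak t$ be the Lie algebra of $\bT$. By density, the span of the spaces $\Ad(g)\mathfrak t$, $g\in\bG(\Q)$, is invariant under $\bG$. It is therefore the Lie algebra of the connected normal subgroup $\mathbf N$ generated by the conjugates of $\bT$.

The group $\bG/\mathbf N$ has trivial maximal torus, so it is unipotent, and by (ii) it is trivial. Hence the Lie algebras of finitely many $\Q$-tori $g\bT g^{-1}$ span that of $\bG$. Apply the first paragraph to each of these tori. The resulting subgroups generate a group whose closure has the same Lie algebra as $G$, and so equals $G$.
\end{proof}

\begin{thm}
Let $\bG$ satisfy {\rm(i)} and {\rm(ii)}, and let $C$ be a compact subgroup of $G$ other than $G$ itself. There is a closed manifold carrying a Riemannian foliation, transversely modelled on $G/C$, whose leaves are dense, have dimension three, and are minimal for a bundle-like metric. If $C$ is normal, this is a Lie foliation whose structural algebra is the Lie algebra of $G/C$.
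\end{thm}

\begin{proof}
By (i), the group $\Delta=G\cap\bG(\Z)$ is a cocompact lattice in $G$. It is therefore finitely generated, and it acts properly and cocompactly on $X=G/C$. Let $\Gamma$ be generated by $\Delta$ and the subgroup given by Lemma 6.1. Then $\Gamma$ is a finitely generated dense subgroup of $G$, it lies in $GL(n,\Q)$, and $\Gamma\cap GL(n,\Z)=\Delta$. Its orbits in $X$ are dense, and it preserves a Riemannian metric because $C$ is compact. Apply Theorem 5.2 and Lemma 3.2.
\end{proof}

\begin{cor}
Every real reductive Lie algebra is the structural algebra of a Lie foliation with dense three-dimensional leaves on a closed manifold. Every symmetric space of noncompact type is the transverse model of a Riemannian foliation with dense three-dimensional leaves on a closed manifold. In both cases the leaves are minimal for a bundle-like metric.
\end{cor}

\begin{proof}
The zero algebra is realized by a single leaf. Otherwise write the algebra as $\mathfrak s\oplus\R^l$ with $\mathfrak s$ semisimple. By Borel's theorem [Bo1], there is a connected semisimple $\Q$-group $\mathbf S$ of adjoint type that satisfies (i) and has real Lie algebra $\mathfrak s\oplus\mathfrak u$, where $\mathfrak u$ is compact semisimple.

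Let $\bT_0$ be the torus of elements of norm one in $\Q(\sqrt2)$. The identity component of $\bT_0(\R)$ is isomorphic to $\R$, and $\bT_0$ satisfies (i) because $3+2\sqrt2$ is a unit of infinite order.

Apply Theorem 6.2 to $\bG=\mathbf S\times\bT_0^{\,l}$, taking for $C$ the compact normal subgroup with Lie algebra $\mathfrak u$. This proves the first assertion. For the second, let $\mathfrak s$ be the isometry algebra of the symmetric space, put $l=0$, and take $C$ to be a maximal compact subgroup.
\end{proof}

{\it Remark} 2. Theorem 6.2 is not confined to reductive algebras. Let $L$ be a totally real field of degree $l\geq2$, and let $\bG$ be the semidirect product of its additive group with its torus of elements of norm one. Condition (ii) is clear, and (i) follows from Dirichlet's unit theorem. We obtain the solvable algebra $\R^l\rtimes\R^{l-1}$, where $\R^{l-1}$ acts by all diagonal matrices of trace zero.

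{\it Remark} 3. The holonomy group can be prescribed. The proof of Theorem 6.2 applies to every finitely generated dense subgroup of $G$ lying between $G\cap\bG(\Z)$ and $\bG(\Q)$.

\section{FOLIATIONS BY SURFACES}

Configuration spaces of the plane are not simply connected, so Section 4 is of no use when $d=2$. They are still path connected, which is enough for coverings that come from graphs.

\begin{dfn}
A subgroup $H'$ of finite index in a group $H$ is \textbf{elementary} if it contains the kernel of a homomorphism from $H$ to a free group. It is \textbf{accessible} if there is a finite chain $H=H_0\supset H_1\supset\dots\supset H_l=H'$ in which each term is elementary in the preceding one.
\end{dfn}

Directly from the definition, the inverse image of an accessible subgroup under any homomorphism is accessible. Also, an accessible subgroup of an accessible subgroup is accessible.

\begin{lem}
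If $\Lambda$ is uniform and $\Lambda'$ is accessible in $\Lambda$, then $\Lambda'\leq_2\Lambda$.
\end{lem}

\begin{proof}
By Lemma 2.1 we may suppose that $\Lambda'$ contains the kernel of a homomorphism $\psi$ from $\Lambda$ onto a free group $F$. Then $\Lambda$ acts on $Y=\Conf(\Lambda'\bs\Lambda,\R^2)$ through $F$. Let $T$ be a Cayley tree of $F$. Since $T$ is contractible, there is a $\psi$-equivariant map $X\to T$. Since $T$ is a free one-dimensional $F$-complex and $Y$ is path connected, there is an $F$-equivariant map $T\to Y$. Compose the two and apply Lemma 2.2.
\end{proof}

Recall that the right-angled Artin group of a finite graph has one generator for each vertex. Its defining relations say that adjacent generators commute.

\begin{lem}
Every subgroup of finite index in a right-angled Artin group $A$ contains an accessible subgroup of $A$.
\end{lem}

\begin{proof}
We use induction on the number of generators, the trivial group being the initial case. It suffices to consider a normal subgroup $N$ of finite index. Let $v$ be a generator and $A_1$ the subgroup generated by the others. Let $r:A\to A_1$ be the retraction that kills $v$. By induction, $N\cap A_1$ contains a subgroup $B$ that is accessible in $A_1$. Then $H=r^{-1}(B)$ is accessible in $A$.

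The group $A$ is an HNN extension of $A_1$ with stable letter $v$. Hence $H$ acts without inversions on the associated tree, with vertex stabilizers $H\cap aA_1a^{-1}$. Let $h=aba^{-1}$ belong to such a stabilizer, with $b\in A_1$. Then
\[
r(a)\,b\,r(a)^{-1}=r(h)\in B\subset N.
\]
Since $N$ is normal, it contains $b$, and therefore $h$.

Thus $N\cap H$ contains the normal subgroup of $H$ generated by the vertex stabilizers. The quotient of $H$ by this subgroup is free [Se, Chap.\ I, \S5.4]. So $N\cap H$ is elementary in $H$, and hence accessible in $A$.
\end{proof}

We say that a group has \textbf{property (R)} if some subgroup of finite index in it is a retract of a subgroup of finite index in a right-angled Artin group. This property is invariant under commensurability and is preserved by finite products. Finite groups and $\Z$ have it.

\begin{thm}
Let $\Gamma$ be a finitely generated group acting smoothly on a connected manifold $X$. Suppose that $\Gamma$ commensurates a subgroup $\Delta$ that has property {\rm(R)} and acts properly with compact quotient. Then the action of $\Gamma$ has a realization of dimension two.
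\end{thm}

\begin{proof}
Let $\Lambda\subset\Delta$ have finite index and let $r:A'\to\Lambda$ be a retraction, where $A'$ has finite index in a right-angled Artin group $A$. Then $\Lambda$ is torsion-free and hence uniform.

If $\Lambda'\subset\Lambda$ has finite index, then $r^{-1}(\Lambda')$ contains an accessible subgroup of $A$, by Lemma 7.2. Its intersection with $\Lambda$ is accessible in $\Lambda$ and is contained in $\Lambda'$. So every subgroup of finite index in $\Lambda$ contains an accessible one. The same is true of each conjugate of $\Lambda$.

Let $g_1,\dots,g_l$ generate $\Gamma$, and fix $i$. The group $\Lambda\cap g_i\Lambda g_i^{-1}$ has finite index in both $\Lambda$ and $g_i\Lambda g_i^{-1}$. It therefore contains a subgroup $P$ that is accessible in $\Lambda$ and a subgroup $P'$ that is accessible in $g_i\Lambda g_i^{-1}$. Put $\Lambda_i=P\cap P'$.

This group is the inverse image of $P'$ under the inclusion $P\subset g_i\Lambda g_i^{-1}$. Hence it is accessible in $P$, and so in $\Lambda$. By symmetry it is accessible in $g_i\Lambda g_i^{-1}$, which means that $g_i^{-1}\Lambda_ig_i$ is accessible in $\Lambda$. Lemma 7.1 gives (3) with $d=2$, and Lemma 3.1 applies.
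\end{proof}

\begin{cor}
Let $\fg$ be a direct sum of abelian algebras, compact semisimple algebras, and algebras $\mathfrak{so}(n_j,1)$ with $n_j\geq2$. Then $\fg$ is the structural algebra of a Lie foliation with dense two-dimensional leaves on a closed manifold. For every $n\geq2$ there is a closed $(n+2)$-manifold with a transversely hyperbolic foliation by dense surfaces. In both cases the leaves are minimal for a bundle-like metric.
\end{cor}

\begin{proof}
Let $\bG_n$ be the restriction of scalars from $\Q(\sqrt2)$ to $\Q$ of the special orthogonal group of
\[
x_1^2+\dots+x_n^2-\sqrt2\,x_0^2.
\]
Then $\bG_n(\R)=SO(n,1)\times SO(n+1)$, and (i) and (ii) hold. A subgroup of finite index in $\bG_n(\Z)$ is the fundamental group of a compact special cube complex [BHW], [HW2]. Such fundamental groups have property (R) [HW1].

Let $\bG$ be the product of the groups $\bG_{n_j}$, a power of the torus $\bT_0$ of Section 6, and a $\Q$-form with compact real points of the compact semisimple summand. Then $\bG(\Z)$ has property (R), and it is commensurated by $\bG(\Q)$. Repeat the proof of Theorem 6.2, using Theorem 7.3 in place of Theorem 5.2. For the first assertion take $C=\prod SO(n_j+1)$. For the second take $\bG=\bG_n$ and $C$ maximal compact.
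\end{proof}

\section{AN EXAMPLE}

Let $n\geq3$, let $\alpha=2^{1/4}$, and let $\tau$ be the automorphism of $\Q(\alpha)$ with $\tau(\alpha)=-\alpha$. The equations
\[
\det g=1,\qquad\tau(g)^{t}g=1
\]
for $n\times n$ matrices over $\Q(\alpha)$ define a $\Q$-group $\bG$ with
\[
\bG(\R)=SL(n,\R)\times SU(n).
\]
We embed it in $GL_{4n}$ by means of the basis $1,\alpha,\alpha^2,\alpha^3$. The solutions with entries in $\Z[\alpha]$ form $\bG(\Z)$, which projects to a cocompact lattice in $SL(n,\R)$.

Fix an odd prime $p$, and let $\Gamma$ consist of the solutions with entries in $\Z[\alpha,1/p]$. This $S$-arithmetic group is finitely generated [PR, Chap.\ 5]. Since $n\geq3$, the group $\bG(\Q_p)$ is noncompact. Strong approximation [PR, Chap.\ 7] then shows that $\Gamma$ is dense in $SL(n,\R)$.

Theorem 5.2 with $X=SL(n,\R)$ gives a closed manifold of dimension $n^2+2$ carrying a Lie $SL(n,\R)$-foliation whose holonomy group is exactly $\Gamma$. Since $\Gamma$ acts freely on $X$, every leaf is diffeomorphic to the connected sum of $3$-spheres along the graph $\Theta$. Taking $X=SL(n,\R)/SO(n)$ instead gives a foliation transversely modelled on this symmetric space. For $n=3$ it lives on a closed $8$-manifold.

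In this example the hypothesis of Lemma 3.1 cannot hold with $d=2$. To see this, take $X$ to be the symmetric space, and suppose that $\Lambda\subset\Gamma$ is uniform and that $\Lambda'\leq_2\Lambda$ has index $l$. By Lemma 2.2, the covering $\Lambda'\bs X\to\Lambda\bs X$ is induced by a map from $\Lambda\bs X$ to the space of unordered $l$-tuples of distinct points in the plane. Its monodromy thus factors through a homomorphism from $\Lambda$ to the braid group on $l$ strands.

As $\Lambda$ is a lattice of higher rank, this homomorphism has finite image, by the theorem of Farb and Masur [FM]. Braid groups are torsion-free, so the homomorphism is trivial. The covering is connected, and hence $l=1$. Condition (3) would therefore force $\Gamma$ to normalize $\Lambda$. This is impossible, because a discrete subgroup normalized by a dense subgroup of a connected Lie group is central.

\section{CONCLUDING REMARKS}

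For a nonzero Lie algebra $\fg$, let $\ell(\fg)$ be the least dimension of a Riemannian foliation on a closed manifold with structural algebra $\fg$. Linear flows on tori and Carri\`ere's theorem show that $\ell(\fg)=1$ exactly when $\fg$ is abelian. We have proved that $\ell(\fg)=2$ for the nonabelian algebras of Corollary 7.4, and that
\[
2\leq\ell(\fg)\leq3
\]
for every other nonabelian reductive algebra.

Section 8 suggests that $\ell(\fg)=3$ when $\fg$ is simple of real rank at least two. It does not prove this, since it excludes only our construction. A proof would seem to need a version of the Farb--Masur theorem for families of noncompact surfaces, and we have not obtained one.

Nonabelian nilpotent algebras lie outside the method, because every finitely generated group of rational points of a unipotent group is discrete. We do not know whether $\ell$ is bounded on the nilpotent algebras for which it is defined.

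\bigbreak
\centerline{References}
\bigbreak
\def\rf#1{\smallskip\noindent[#1]\quad}

\rf{Ag} I. Agol, Criteria for virtual fibering, {\it J. Topol.} {\bf 1} (2008), 269--284.

\rf{Ba} T. Bartsch, On the genus of representation spheres, {\it Comment. Math. Helv.} {\bf 65} (1990), 85--95.

\rf{BHW} N. Bergeron, F. Haglund, and D. Wise, Hyperplane sections in arithmetic hyperbolic manifolds, {\it J. London Math. Soc.} {\bf 83} (2011), 431--448.

\rf{Bo1} A. Borel, Compact Clifford--Klein forms of symmetric spaces, {\it Topology} {\bf 2} (1963), 111--122.

\rf{Bo2} A. Borel, {\it Linear Algebraic Groups}, 2nd ed., Springer-Verlag, 1991.

\rf{Ca1} Y. Carri\`ere, Flots riemanniens, {\it Ast\'erisque} {\bf 116} (1984), 31--52.

\rf{Ca2} Y. Carri\`ere, Feuilletages riemanniens \`a croissance polyn\^omiale, {\it Comment. Math. Helv.} {\bf 63} (1988), 1--20.

\rf{Cr} M. C. Crabb, A Borsuk--Ulam theorem for cyclic $p$-groups, arXiv:2211.08087.

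\rf{tD} T. tom Dieck, {\it Transformation Groups}, de Gruyter, 1987.

\rf{Dom} D. Dom\'{\i}nguez, Finiteness and tenseness theorems for Riemannian foliations, {\it Amer. J. Math.} {\bf 120} (1998), 1237--1276.

\rf{FM} B. Farb and H. Masur, Superrigidity and mapping class groups, {\it Topology} {\bf 37} (1998), 1169--1176.

\rf{Gh} \'E. Ghys, Riemannian foliations: examples and problems, Appendix E of [Mo].

\rf{H1} A. Haefliger, Some remarks on foliations with minimal leaves, {\it J. Differential Geom.} {\bf 15} (1980), 269--284.

\rf{H2} A. Haefliger, Foliations and compactly generated pseudogroups, in {\it Foliations: Geometry and Dynamics (Warsaw, 2000)}, World Scientific, 2002, 275--295.

\rf{Han} V. L. Hansen, {\it Braids and Coverings}, Cambridge Univ. Press, 1989.

\rf{Hi} M. W. Hirsch, A stable analytic foliation with only exceptional minimal sets, in {\it Dynamical Systems, Warwick 1974}, Lect. Notes Math. {\bf 468}, Springer-Verlag, 1975, 9--10.

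\rf{HMM} G. Hector, S. Matsumoto, and G. Meigniez, Ends of leaves of Lie foliations, {\it J. Math. Soc. Japan} {\bf 57} (2005), 753--779.

\rf{HW1} F. Haglund and D. Wise, Special cube complexes, {\it Geom. Funct. Anal.} {\bf 17} (2008), 1551--1620.

\rf{HW2} F. Haglund and D. Wise, A combination theorem for special cube complexes, {\it Ann. of Math.} {\bf 176} (2012), 1427--1482.

\rf{Mar} G. A. Margulis, {\it Discrete Subgroups of Semisimple Lie Groups}, Springer-Verlag, 1991.

\rf{Mas} A. Mason, An application of stochastic flows to Riemannian foliations, {\it Houston J. Math.} {\bf 26} (2000), 481--515.

\rf{Me} D. M. Meyer, $\Z/p$-equivariant maps between lens spaces and spheres, {\it Math. Ann.} {\bf 312} (1998), 197--214.

\rf{MN} G. Meigniez and H. Nozawa, Rigidity of Lie foliations with locally symmetric leaves, arXiv:2505.17633.

\rf{Mo} P. Molino, {\it Riemannian Foliations}, Birkh\"auser, 1988.

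\rf{PR} V. Platonov and A. Rapinchuk, {\it Algebraic Groups and Number Theory}, Academic Press, 1994.

\rf{R} D. Roy, Simultaneous approximation in number fields, {\it Invent. Math.} {\bf 109} (1992), 547--556.

\rf{Se} J.-P. Serre, {\it Trees}, Springer-Verlag, 1980.

\rf{St} S. Stolz, The level of real projective spaces, {\it Comment. Math. Helv.} {\bf 64} (1989), 661--674.

\rf{Z} R. J. Zimmer, Arithmeticity of holonomy groups of Lie foliations, {\it J. Amer. Math. Soc.} {\bf 1} (1988), 35--58.

\end{document}
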